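\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Lie}{\operatorname{Lie}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Realization of Jordan--Kronecker invariants]{Realization of Jordan--Kronecker invariants with multiple maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The problem of which Jordan--Kronecker invariants come from Lie algebras has remained open for collections with many Jordan tuples with multiple maxima. We represent the top power of the Lie--Poisson structure by a differential form and show that the answer depends on divisibility properties of the multiplicities of these tuples.

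Their number is unbounded for every Kronecker part with a block of size at least $5$. If there is a single Kronecker block, of size $2k-1\ge5$, then some $d\ge k/2$ divides the multiplicities of all but $2k-2$ of them. We solve the problem completely when the Kronecker blocks have size at most $7$, except for the pair of sizes $\{1,7\}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

All Lie algebras in this paper are complex and of finite dimension, and the word generic refers to the Zariski topology.

A generic pair $x,a$ in the dual of a Lie algebra $\g$ gives a pencil $\langle x+\lambda a,[\ ,\ ]\rangle$ of skew-symmetric forms on $\g$. The sizes of the blocks in its normal form are the \emph{Jordan--Kronecker invariants} of $\g$, introduced by Bolsinov and Zhang \cite{BZ}. They consist of a \emph{Kronecker part} $K=(k_1,\dots,k_q)$, where the index $k_i$ stands for a block of size $2k_i-1$, and of one \emph{Jordan tuple} $\tau=(2n_1,2n_2,\dots)$, $n_1\ge n_2\ge\cdots$, for each eigenvalue. The realization problem \cite{BIT,BMMT} asks which collections of this kind come from Lie algebras.

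The strongest results so far are due to Kozlov \cite{Ko}. Call $\tau$ \emph{special} if it has multiple maxima, that is, if $n_1=n_2$. Let its \emph{multiplicity} $m_\tau$ be the number of eigenvalues with tuple $\tau$, and set
\[
N=\sum_{\tau\ \mathrm{special}}m_\tau,\qquad k=k_1+\dots+k_q .
\]
Kozlov proved that a collection is realizable if and only if $N=0$ when $K$ is empty, and if and only if $N\le1$ when $K=(1)$. It is always realizable when $K$ contains a $2$ or two $1$'s. We call all other Kronecker parts \emph{critical}. For these he showed that $N\le k$ is sufficient, and that at most $k$ special tuples can have multiplicity one. The gap between the two conditions is the subject of \cite[Problems 11.1 and 11.2]{Ko}. There, one block of size $5$ with four equal special tuples is singled out as the simplest collection not yet realized.

Our use of forms follows Turiel's criterion for the flatness of generic Poisson pairs in odd dimension \cite{Tu} (see \cite{Iz} for a related criterion). He uses a volume form to trade a bivector for a differential form, and then studies the $1$-forms by which a given form is divisible. We apply the first step to the Lie--Poisson structure. Its top power yields a $q$-form whose degree is determined by $k$, and a divisibility argument shows that special eigenvalues lie on hypersurfaces tangent to this form. Large numbers of such hypersurfaces come from pencils, and the degree of a pencil divides the multiplicities that it produces.

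For a critical $K$, let $\kappa\le\kappa'$ be the two smallest indices greater than one, counted with repetition, with $\kappa'=\infty$ if there is only one. In section \ref{sec-3} we give a general construction. It shows that $N$ is unbounded for \emph{every} critical $K$, and it realizes the collection singled out by Kozlov. The bound $N\le k$ fails even for nilpotent algebras.

Section \ref{sec-4} contains obstructions valid in any index. The collections whose special tuples have multiplicity $m$ are all realizable exactly when $2m\ge\kappa$. Kozlov's necessary condition is sufficient exactly when $\kappa\le4$ and $\kappa'\le6$. In section \ref{sec-5} we treat $\kappa'=\infty$, which includes the algebras of index one, and find a divisibility obstruction.

Finally, section \ref{sec-6} solves the problem when all indices are at most $4$ and $K\ne(1,4)$. We do not solve it for all $K$: example \ref{ex-3} shows that our sufficient condition is no longer necessary for $K=(5)$.

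\section{Preliminaries}\label{sec-2}

Let $\g$ have index $q\ge1$ and dimension $2r+q$. Let $\Lambda$ be the Lie--Poisson bivector of $\g^*$, so that the pencil above is $\Lambda(x+\lambda a)$. We use two facts about its normal form \cite{Th,BZ}.
\begin{enumerate}
\item An eigenvalue $z$ has tuple $(2n_1,2n_2,\dots)$ when the elementary divisors at $z$ are $(\lambda-z)^{n_1},(\lambda-z)^{n_2},\dots$, each taken twice.
\item The kernel of the pencil in $\g[\lambda]$ has a basis $u_1,\dots,u_q$ over $\C[\lambda]$ with $\deg u_i=k_i-1$. An element of the kernel of degree less than $s$ is a combination of the $u_i$ with $k_i\le s$.
\end{enumerate}

Fix a constant volume form $\Omega$ on $\g^*$. Following \cite{Tu}, represent $\Lambda^r$ by the $q$-form $\omega$ defined by
\[
\xi_1\wedge\dots\wedge\xi_{2r}\wedge\omega=\Lambda^r(\xi_1,\dots,\xi_{2r})\,\Omega .
\]
Up to constants, its coefficients are the Pfaffians of the principal minors of order $2r$. Write $\omega=p\,\alpha$, where $p$ is their greatest common divisor. At a generic point $\alpha$ is the exterior product of a basis of $\ker\Lambda$. So a $1$-form $\gamma$ is \emph{Casimir}, meaning $\Lambda(\gamma,\ )=0$, if and only if $\gamma\wedge\alpha=0$.

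An $s$-form whose coefficients are homogeneous polynomials of degree $e$ is said to have \emph{total degree} $e+s$. A generic line misses the zeros of $\alpha$, so $p(x+\lambda a)$ is the characteristic polynomial of the pencil. Adding the sizes of the blocks gives $2r+q=(2k-q)+2\deg p$. Hence \emph{$\alpha$ has total degree $k$}.

Let $f$ be an irreducible factor of $p$. Put $\Lambda$ in normal form over the local ring of $f$, which is a discrete valuation ring. Near a generic point of $\{f=0\}$ we get a frame $X_1,Y_1,\dots,X_r,Y_r,Z_1,\dots,Z_q$ with
\begin{equation}\label{eq-1}
\Lambda=\sum_{j=1}^r f^{n_j}X_j\wedge Y_j,\qquad n_1\ge\dots\ge n_r\ge0 .
\end{equation}
A generic line meets $\{f=0\}$ transversally in $\deg f$ points. These give eigenvalues whose tuple is formed by the non-zero numbers $2n_j$. We call $f$ a \emph{special factor} if this tuple is special. Thus $m_\tau$ is the sum of the degrees of the factors with tuple $\tau$.

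An irreducible homogeneous polynomial $f$ is \emph{tangent} to a polynomial form $\gamma$ if $f$ divides $df\wedge\gamma$. The next lemma is the counterpart, in terms of forms, of the local obstruction that Kozlov draws from Turiel's normal forms.

\begin{lemma}\label{lem-1}
Every special factor is tangent to $\alpha$.
\end{lemma}

\begin{proof}
Let $\xi_j,\eta_j,\zeta_i$ be the coframe dual to the frame in \eqref{eq-1}. Then $\alpha$ is a unit times $\zeta_1\wedge\dots\wedge\zeta_q$. Its kernel is involutive off $\{f=0\}$, hence on the whole domain of the frame.

Suppose that $df\wedge\alpha\ne0$ at a point $y$ of this domain with $f(y)=0$. Then $df(y)\ne0$ on the leaf $L$ of $\ker\alpha$ through $y$. Up to sign, the symplectic form of $L\setminus\{f=0\}$ is $f^{-n_1}\sigma$, where $\sigma=\sum f^{n_1-n_j}\xi_j\wedge\eta_j$. It is closed, so $n_1\,df\wedge\sigma=f\,d\sigma$ on $L$. Therefore $\sigma(y)$ is divisible by $df(y)$ and has rank at most two. But its rank is twice the number of $j$ with $n_j=n_1$, so $f$ is not special.
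\end{proof}

The following device is familiar in the theory of algebraic foliations; compare \cite[\S3]{LPT}.

\begin{lemma}\label{lem-2}
Let $\gamma$ be a polynomial $s$-form of total degree $\delta$, and let $f_1,\dots,f_t$ be non-proportional polynomials tangent to it. Then
$\gamma\wedge\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_t}{f_t}$
is a polynomial form of total degree $\delta$. If it is not zero, then $s+t\le\delta$.
\end{lemma}

\begin{proof}
There is no pole along $\{f_j=0\}$, because $\gamma\wedge df_j/f_j$ is polynomial and the other factors are regular at its generic point.
\end{proof}

\begin{lemma}\label{lem-3}
If $K$ is critical and contains a $1$, then the corresponding $u_i$ is a central element $c$ of $\g$.
\end{lemma}

\begin{proof}
Near a generic pair choose a holomorphic generator $u(x,a)$ of the line $\ker\Lambda(x)\cap\ker\Lambda(a)$. For $b\in\g^*$, let $u'$ and $u''$ be its derivatives in the directions $(b,0)$ and $(0,b)$. Then
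\[
\Lambda(a)u'=\Lambda(x)u''=0,\qquad \Lambda(x)u'=\Lambda(a)u''=-\Lambda(b)u .
\]
So $u''-\lambda u'$ lies in the kernel of the pencil. As no index equals $2$, the vector $u''$ is a multiple of $u$. Hence $\Lambda(b)u=0$ for every $b$.
\end{proof}

Let $G$ be the smallest algebraic subgroup of $GL(\g^*)$ containing the coadjoint group and the homotheties. It is connected. We regard $\Lie G$ as a space of linear vector fields; it contains the Euler field $E$ and the Hamiltonian fields of linear functions. Each irreducible factor $f$ of $p$ is a semi-invariant of $G$, with \emph{weight} $\chi_f$ defined by $Xf=\chi_f(X)f$. The differential of a rational $G$-invariant is Casimir and vanishes on $E$.

\section{Construction of Lie algebras}\label{sec-3}

Let $\h$ be a Lie algebra and $W$ an $\h$-module. By an \emph{equivariant matrix} we mean a map of $\h$-modules $\mu\colon U\otimes V\to W$ with $\dim U=\dim V$. We view it as a square matrix $M(w)$ depending linearly on $w\in W^*$. It defines a Lie algebra
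\[
\g(M)=\h\ltimes(U\oplus V\oplus W),
\]
in which $[u,v]=\mu(u\otimes v)$ for $u\in U$, $v\in V$, and the other brackets in $U\oplus V\oplus W$ vanish. Define $B(w)\colon W\to\h^*$ by $B(w)(y)(X)=\langle w,Xy\rangle$.

\begin{lemma}\label{lem-4}
Assume that $\det M\ne0$ and that $B(w)$ is onto outside a set of codimension at least two. Restrict $B$ and $M$ to a generic line. Then the Kronecker indices of $\g(M)$ are the numbers $k_i$ for which the Kronecker blocks of $B$ have size $(k_i-1)\times k_i$. Its Jordan blocks correspond to the elementary divisors of $M$, with $(\lambda-z)^n$ giving a block of size $2n$ and eigenvalue $z$.
\end{lemma}

\begin{proof}
With respect to $\h\oplus(U\oplus V)\oplus W$ the pencil is
\[
\begin{pmatrix}*&*&B\\ *&\widetilde M&0\\ -B^t&0&0\end{pmatrix},
\qquad \widetilde M=\begin{pmatrix}0&M\\-M^t&0\end{pmatrix}.
\]
Since $B^t$ and $\widetilde M$ are injective over $\C[\lambda]$, its kernel is that of $B$. Over the local ring of any point of the line $B$ has a right inverse, so a congruence removes the stars. The pencil then becomes the sum of $\widetilde M$, an invertible block and a zero block.
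\end{proof}

For a collection with critical Kronecker part, consider the following condition.
\begin{itemize}
\item[$(*)$] There are integers $d_i\ge k_i/2$, one for each $i$ with $k_i\ge3$, and non-negative integers $\varepsilon_\tau$, $b_{\tau i}$ such that
\[
m_\tau=\varepsilon_\tau+\sum_i b_{\tau i}d_i\quad\text{for every special }\tau,
\qquad \sum_\tau\varepsilon_\tau\le k .
\]
\end{itemize}

\begin{theorem}\label{th-1}
Every collection satisfying $(*)$ is realized by a Lie algebra. In particular, $N$ is unbounded for every critical Kronecker part.
\end{theorem}

\begin{proof}
Let $W=\bigoplus W_i$, where $W_i$ has a basis of \emph{variables} $w_{i1},\dots,w_{ik_i}$. If $k_i=1$, set $\h_i=0$. Otherwise choose non-zero integers $e_{i1},\dots,e_{ik_i}$ such that the positive ones add up to $d_i$ and the negative ones to $-d_i$. This is possible because $2d_i\ge k_i$. Let
\[
\h_i=\Big\{X\in\C^{k_i}\ \Big|\ \sum_j e_{ij}X_j=0\Big\}
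\]
act diagonally on $W_i$, and put $\h=\bigoplus\h_i$. Any $k_i-1$ of the functions $X_j$ span $\h_i^*$. So the part of $B$ belonging to $W_i$, which has size $(k_i-1)\times k_i$, is onto unless two variables vanish. Hence $B$ gives the Kronecker part $K$.

Consider a square matrix whose entries are constant multiples of variables. Join a row to a column when their common entry is not zero. The matrix is equivariant if the alternating sum of the weights of the entries vanishes along every cycle of this graph. Indeed, one can then assign weights to the rows and columns which add up to the weights of the entries.

We use two types of equivariant matrices $C$. The first is the $1\times1$ matrix $(w_{ij})$. For the second, fix $i$ with $k_i\ge3$, set $d=d_i$, and write
\[
\prod_{e_{ij}>0}w_{ij}^{e_{ij}}=y_1\cdots y_d,\qquad
\prod_{e_{ij}<0}w_{ij}^{-e_{ij}}=y'_1\cdots y'_d
\]
as products of variables. For $s\ne0$, let $C$ be the $d\times d$ matrix with $y_j$ in position $(j,j)$, with $y'_j$ in position $(j,j+1)$ for $j<d$, and with $(-1)^dsy'_d$ in position $(d,1)$. Its graph is a single cycle and the two monomials have the same weight, so it is equivariant. Moreover
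\[
\det C=y_1\cdots y_d-s\,y'_1\cdots y'_d .
\]
All these determinants are squarefree and pairwise coprime. For either type, at a root $z$ of $\det C$ on a generic line, $C$ has corank one and its left and right null vectors have non-zero first coordinate.

Choose a variable $y$ not dividing $\det C$. Let $C^{(n)}$ have $n$ copies of $C$ along the diagonal, and the entry $y$ in the upper left corner of each block just above the diagonal. No new cycle appears, so $C^{(n)}$ is equivariant. Let $(v_1,\dots,v_n)$ be a null vector of it at $z$. Then $v_n\in\ker C$. If $n>1$, apply the left null vector of $C$ to the preceding block row. This shows that the first coordinate of $v_n$ vanishes, so $v_n=0$. By induction $v_n=\dots=v_2=0$. Thus $C^{(n)}$ has corank one at $z$, and its only elementary divisor there is $(\lambda-z)^n$.

For each special $\tau=(2n_1,2n_2,\dots)$ take $\varepsilon_\tau$ matrices $C$ of the first type and, for each $i$, take $b_{\tau i}$ matrices of the second type on $W_i$. Since $\sum\varepsilon_\tau\le k$, we can do this without using any matrix twice. Replace each chosen $C$ by $\bigoplus_jC^{(n_j)}$, and let $M$ be the direct sum of all the results. By lemma \ref{lem-4}, $\g(M)$ has Kronecker part $K$ and exactly the required special tuples.

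By \cite{Ko}, the non-special tuples are the invariants of a Lie algebra of index zero. Take its direct sum with $\g(M)$. The eigenvalues of the two summands are generically distinct, so the invariants add.
\end{proof}

\begin{example}\label{ex-1}
Take $K=(3)$, exponents $(1,1,-2)$, and
\[
C_s=\begin{pmatrix}w_1&w_3\\ sw_3&w_2\end{pmatrix},\qquad M=C_1\oplus C_1\oplus C_2\oplus C_2 .
\]
Then $\g(M)$ has dimension $21$. Its invariants are one Kronecker block of size $5$ and four tuples $(2,2)$. This is the first open case of \cite[\S11]{Ko}.
\end{example}

\begin{example}[Nilpotent algebras]\label{ex-2}
Let $\kappa\ge3$. Let $W^*=\C[t]/(t^{\kappa+1})$, with elements $w=c+x_1t+\dots+x_\kappa t^\kappa$. Let $\h=\langle t,\dots,t^{\kappa-1}\rangle$ act by multiplication. Then $B$ is onto unless $c=x_1=0$, and $c$ is a constant element of its kernel. Hence $K=(1,\kappa)$.

Define $M_s(w)\colon\langle v_0,\dots,v_{\kappa-1}\rangle\to t\,W^*$ by
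\[
v_0\mapsto tw'+st^\kappa w,\qquad v_j\mapsto t^jw\quad(j\ge1).
\]
One has $M_s(t^iw)=t^iM_s(w)+M_s(w)D_i$, where $D_iv_0=iv_i$ and $D_iv_j=0$ for $j\ge1$. So $M_s$ is equivariant. Its determinant is $\det M_0\pm sc^\kappa$. This is irreducible, because it is linear in $x_\kappa$ with coefficient $\pm\kappa c^{\kappa-1}$ and equals $x_1^\kappa$ modulo $c$.

For $M=\bigoplus_{s=1}^n(M_s\oplus M_s)$, the algebra $\g(M)$ is nilpotent and has $n\kappa$ tuples $(2,2)$.
\end{example}

\section{Obstructions in any index}\label{sec-4}

From now on $K$ is critical. We first isolate a case in which the bound $N\le k$ does hold. It includes the contact Lie algebras, which have index one and non-conical generic orbits; see \cite{Ya} for their semi-invariants.

\begin{proposition}\label{pro-1}
If $G$ has an open orbit in $\g^*$, then $N\le k$.
\end{proposition}

\begin{proof}
There are $X_1,\dots,X_q\in\Lie G$ such that $F=\alpha(X_1,\dots,X_q)$ is not zero. This polynomial has degree $k$. Let $f$ be a special factor. It divides $df\wedge\alpha$ and each $X_jf$. Contracting $df\wedge\alpha$ with $X_1,\dots,X_q$ shows that $f$ divides $F\,df$, hence $F$.
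\end{proof}

\begin{theorem}\label{th-2}
Let $\nu_e$ be the number of special factors of degree $e$. The inequality
\begin{equation}\label{eq-2}
\nu_e\le\binom{k+e-1}{e}
\end{equation}
holds whenever $2e<\kappa$. It fails for at most one $e$ with $2e<\kappa'$.
\end{theorem}

\begin{proof}
Choose special factors $f_1,\dots,f_t$ with $\alpha\wedge df_1\wedge\dots\wedge df_t\ne0$ and $t$ maximal. By lemmas \ref{lem-1} and \ref{lem-2}, $q+t\le k$. At a generic point the differential of every special factor lies in the span of $\ker\Lambda$ and the $df_j$. So the map $\Phi$ whose components are the special factors has generic rank $s\le k$.

Take a generic $x$. By Euler's identity $x\notin\ker d\Phi(x)$, so this kernel has a linear complement $L$ containing $x$. Then $\dim L=s$ and $\Phi(L)$ is dense in the closure of $\Phi(\g^*)$. Therefore restriction to $L$ is injective on the algebra generated by the special factors. In particular, those of degree $e$ span a space of dimension at most $\binom{k+e-1}{e}$.

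Semi-invariants of distinct weights are linearly independent. So if \eqref{eq-2} fails, two special factors $f,g$ of degree $e$ have the same weight, and $f/g$ is $G$-invariant. The form $\gamma=g\,df-f\,dg$ is non-zero and Casimir, and $\gamma(E)=0$. Along a generic line it is an element of the kernel of the pencil of degree less than $2e$. Thus $\gamma(x)$ annihilates $x$ and is a combination of the vectors $u_i(0)$ with $k_i\le2e$.

If $2e<\kappa$, the only such vector is the central element $c$, if there is one. As $c(x)\ne0$, we get $\gamma(x)=0$, a contradiction.

Now suppose that \eqref{eq-2} fails for $e$ and $e'$, both less than $\kappa'/2$. Let $f/g$ and $f'/g'$ be the corresponding invariants. The $u_i(0)$ with $k_i<\kappa'$ consist of at most one vector besides $c$. So the elements of their span that annihilate $x$ form a space of dimension at most one. Hence $\gamma\wedge\gamma'=0$, and the two invariants are algebraically dependent.

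By L\"uroth's theorem they generate a field $\C(P/Q)$, where $P,Q$ are coprime and homogeneous of the same degree. Then $f$ and $f'$ are binary forms in $P,Q$. They are irreducible, so these binary forms are linear. Thus $e=\deg P=e'$.
\end{proof}

For $e=1$ this recovers Kozlov's bound on the number of special tuples of multiplicity one.

\begin{corollary}\label{cor-1}
Fix a critical Kronecker part.

\noindent\textup{(a)} The collections whose special tuples all have multiplicity $m$ are all realizable if and only if $2m\ge\kappa$.

\noindent\textup{(b)} Suppose $\kappa\le4$ and $\kappa'\le6$. Then a collection is realizable if and only if at most $k$ special tuples have multiplicity one. For no other critical Kronecker part is this condition sufficient.
\end{corollary}

\begin{proof}
(a) If $2m\ge\kappa$, apply theorem \ref{th-1} with $d_i=m$ on a block of index $\kappa$. If $2m<\kappa$, every special factor has degree at most $m$. Theorem \ref{th-2} then bounds the number of distinct special tuples.

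(b) Take $d_i=2$ and $d_j=3$ on blocks of indices $\kappa$ and $\kappa'$. Every integer greater than one is a sum of $2$'s and $3$'s, so the condition implies $(*)$. It is necessary by theorem \ref{th-2}.

If $\kappa\ge5$, it is not sufficient, by (a) with $m=2$. If $\kappa'\ge7$, take many special tuples of multiplicity $2$ and many of multiplicity $3$. In a realization at most $k$ of them would involve a linear factor. So \eqref{eq-2} would fail for both $e=2$ and $e=3$.
\end{proof}

\section{The case of one non-trivial Kronecker block}\label{sec-5}

In this section $K=(\kappa)$ or $K=(1,\kappa)$. Condition $(*)$ now says that $\sum_\tau(m_\tau\bmod d)\le k$ for some $d\ge\kappa/2$, the sum being over the special tuples.

Until theorem \ref{th-3} we assume that $G$ has no open orbit. By Rosenlicht's theorem it has a non-constant rational invariant. Differentials of invariants are Casimir and vanish on $E$, whereas $dc(E)\ne0$. So for both Kronecker parts the field of invariants has transcendence degree one. By L\"uroth's theorem it equals $\C(\varphi)$ with $\varphi=P/Q$, where $P,Q$ are coprime and homogeneous of the same degree $d$. This field is algebraically closed in $\C(\g^*)$, since $G$ is connected.

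The non-zero linear combinations of $P$ and $Q$, up to scalars, will be called \emph{fibres}, and their irreducible factors \emph{components}. Components are semi-invariants. A fibre is \emph{degenerate} if it is not an irreducible polynomial. Let $l_f$ be the multiplicity of a component $f$ in its fibre, and define $\beta$ by
\begin{equation}\label{eq-3}
Q\,dP-P\,dQ=\beta\prod_f f^{\,l_f-1}.
\end{equation}
Modulo a component $f$, the form $\beta$ is a non-zero multiple of $df$. On any other irreducible hypersurface $\varphi$ is not constant. Hence $\beta$ is polynomial with coprime coefficients, and the polynomials tangent to $\beta$ are exactly the components. Let $\delta$ be its total degree. Note that $\delta\le2d$.

\begin{lemma}\label{lem-5}
Either $\delta=k$ and every special factor is a component, or $K=(1,\kappa)$, $\delta=k-1$ and every special factor other than $c$ is a component. In both cases $2d\ge\kappa$.
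\end{lemma}

\begin{proof}
If $q=1$, then $\beta$ is a constant multiple of $\alpha$, and lemma \ref{lem-1} applies.

If $q=2$, then $dc\wedge\beta=u\alpha$ for a polynomial $u$. Contraction with $E$ gives $c\beta=u\,i_E\alpha$, so $u$ divides $c$. If $u$ is constant, then $\delta=k-1$. Otherwise $\delta=k$, and $c$ is tangent to $\beta$. Finally, a special factor $f\ne c$ divides $df\wedge dc\wedge\beta$. Contracting with $E$, we see that it divides $c\,df\wedge\beta$, so it is a component.
\end{proof}

Take distinct fibres $F_1,\dots,F_t$, and let $s_i$ be the number of components of $F_i$. Let $\Sigma$ consist of all the components of $F_1$ and of all but one of the components of each other $F_i$. Set
\[
\Theta=\beta\wedge\bigwedge_{f\in\Sigma}\frac{df}{f},\qquad \rho=2+\sum_{i=1}^t(s_i-1).
\]
By lemma \ref{lem-2}, $\Theta$ is a polynomial $\rho$-form of total degree $\delta$.

\begin{lemma}\label{lem-6}
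The form $\Theta$ is not zero. Hence $\rho\le\delta$.
\end{lemma}

\begin{proof}
Since $\beta$ vanishes on $\Lie G$, it suffices to show that the weights $\chi_f$, $f\in\Sigma$, are linearly independent. They come from characters of a connected algebraic group, so a dependence would give a non-constant Laurent monomial in $\Sigma$ that lies in $\C(\varphi)$. Its divisor would be a combination of whole fibres, with coefficients adding up to zero. This is impossible, as only $F_1$ has all its components in $\Sigma$.
\end{proof}

By lemma \ref{lem-6} and \eqref{eq-3} there are finitely many degenerate fibres. From now on $F_1,\dots,F_t$ are these fibres, completed by arbitrary ones to $t=2$ if there are fewer than two. By \eqref{eq-3},
\begin{equation}\label{eq-4}
\sum_{f\,\mid\,F_1\cdots F_t}\deg f=\delta+(t-2)d,
\end{equation}
and every other component has degree $d$. Together with lemma \ref{lem-5} this gives:

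\begin{proposition}\label{pro-2}
If $t=2$, then $(*)$ holds.
\end{proposition}

We shall also use Halphen's theorem \cite[\S3]{LPT}: a pencil of hypersurfaces in projective space with irreducible generic member has at most two members that are proper powers.

\begin{theorem}\label{th-3}
Let $K=(\kappa)$ or $(1,\kappa)$ with $\kappa\ge3$. For every realizable collection there is an integer $d\ge\kappa/2$ that divides $m_\tau$ for all but at most $2k-2$ of the special tuples $\tau$.

In particular, suppose that $N>0$ and that each value taken by the multiplicities of the special tuples is taken more than $2k-2$ times. Then the collection is realizable if and only if their greatest common divisor is at least $\kappa/2$.
\end{theorem}

\begin{proof}
If $G$ has an open orbit, there are at most $k$ special tuples by proposition \ref{pro-1}. Otherwise let $d$ be as above. The fibres with $s_i\ge2$ have at most $2\sum(s_i-1)\le2\delta-4$ components in all, by lemma \ref{lem-6}. By Halphen's theorem at most two degenerate fibres have $s_i=1$. So at most $2\delta-2$ components have degree different from $d$.

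By lemma \ref{lem-5}, at most $2k-2$ special factors have degree different from $d$. This proves the first assertion. The second follows from it and theorem \ref{th-1}.
\end{proof}

\section{Kronecker blocks of size at most seven}\label{sec-6}

\begin{theorem}\label{th-4}
Let $K\ne(1,4)$ be a critical Kronecker part with all indices at most $4$.

\noindent\textup{(a)} If $K$ has at least two indices greater than one, a collection is realizable if and only if at most $k$ special tuples have multiplicity one.

\noindent\textup{(b)} If $K$ is $(3)$, $(4)$ or $(1,3)$, a collection is realizable if and only if
\[
\sum_{\tau\ \mathrm{special}}(m_\tau\bmod d)\le k\quad\text{for some integer } d\ge2 .
\]
\end{theorem}

For instance, with $K=(3)$ the multiplicities $1,1,1,2,3$ cannot occur, although they satisfy Kozlov's necessary condition.

We keep the notation of section \ref{sec-5}, and call a polynomial $u$ an \emph{integral} if $du\wedge\Theta=0$.

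\begin{lemma}\label{lem-7}
The integrals are the linear combinations of products of components, and $G$ acts on them through a torus. A semi-invariant integral is a product of components.
\end{lemma}

\begin{proof}
The quotient of two fibres is a function of $\varphi$. So the logarithmic differential of any component is a combination of $d\varphi$ and the $df/f$, $f\in\Sigma$. Hence components are integrals.

Let $H$ be the identity component of the subgroup of $G$ fixing every $f\in\Sigma$. Then $G/H$ is a torus, and the characters of the $f\in\Sigma$ generate a subgroup of finite index in its character group. Integrals are $H$-invariant, because $d\varphi$ and these $df$ vanish on $\Lie H$. An $H$-invariant polynomial is a sum of $H$-invariant semi-invariants $u$. For each such $u$, a power of $u$ times a Laurent monomial in $\Sigma$ lies in $\C(\varphi)$. So $u$ is a product of components.
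\end{proof}

\begin{proof}[Proof of theorem \ref{th-4}]
Part (a) is contained in corollary \ref{cor-1}. The condition in (b) is $(*)$, so only its necessity remains to be proved. By propositions \ref{pro-1} and \ref{pro-2} we may assume that $G$ has no open orbit and that $t\ge3$. Halphen's theorem gives $\rho\ge t$, and we have $\rho\le\delta\le k\le4$. So either $\rho=\delta$, or $\rho=t=3$ and $\delta=k=4$.

Suppose first that $\rho=\delta$. Then $\Theta$ is constant and decomposable. So the integrals are the polynomials in $\rho$ linear forms, which by lemma \ref{lem-7} can be chosen semi-invariant. The invariant field of a diagonal group is generated by Laurent monomials. As $G$ is connected, $\C(\varphi)$ is generated by a single monomial with coprime exponents. Then two fibres are monomials and all the others are irreducible binomials. This contradicts $t\ge3$.

Now suppose that $\rho=t=3$ and $\delta=k=4$. The degenerate fibres are $f_1^{l_1}$, $f_2^{l_2}$ and $f_3^{l_3}f_4^{l_4}$, with $l_1,l_2\ge2$. Moreover $l_1$ and $l_2$ are coprime, since $\C(\varphi)$ is algebraically closed in $\C(\g^*)$. Thus $d=ml_1l_2$, $\deg f_1=ml_2$ and $\deg f_2=ml_1$ for some $m$. By \eqref{eq-4},
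\begin{equation}\label{eq-5}
\deg f_3+\deg f_4=4+m(l_1l_2-l_1-l_2)\ge5 .
\end{equation}
So at most one component is linear, and the linear integrals span a space of dimension at most one.

It is enough to prove that $d$ is even. In that case at most four components have odd degree, and $\sum(m_\tau\bmod2)\le4$ by lemma \ref{lem-5}.

The coefficients of $\Theta$ are linear, so its values form a vector space of decomposable $3$-forms. By the classical description of linear subspaces of a Grassmannian, either these forms have two independent linear factors in common, or they lie in $\bigwedge^3V$ for a $4$-dimensional space $V$ of linear forms (compare \cite{Me}). The first alternative would give two independent linear integrals, so the second holds.

Let $y_1,\dots,y_4$ be a basis of $V$. Every integral is a polynomial in the $y_i$. Since $\Theta$ is built from integrals,
\[
\Theta=i_X(dy_1\wedge\dots\wedge dy_4)
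\]
for a linear vector field $X$ in these variables. The integrals are the polynomials in the $y_i$ killed by $X$. The group $G$ preserves $\Theta$ up to scalars, so it preserves $V$ and the line $\C X$.

We claim that $X$ is nilpotent. Suppose that its semisimple part $X_s$ is not zero. Then $X_s$ kills all integrals. Three of them are algebraically independent, so $X_s$ is generically proportional to $X$ and kills the same polynomials. Since $G$ is connected, it commutes with $X_s$ and preserves its eigenspaces in $V$.

In a basis of eigenvectors the integrals are spanned by monomials. One of these monomials involves a variable with non-zero eigenvalue, since at most one variable has eigenvalue zero. Fix a Borel subgroup of $G$, and replace each variable in this monomial by an eigenvector of that subgroup from the same eigenspace. The result is an integral that is semi-invariant under the Borel subgroup. It is then semi-invariant under $G$, which acts on the integrals through a torus. By lemma \ref{lem-7} its linear factors are integrals. This is absurd, as one of them has non-zero eigenvalue. The claim follows.

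Since its kernel in $V$ has dimension one, $X$ is a single Jordan block. We may assume that $Xy_1=0$, $Xy_2=y_1$ and $Xy_3=y_2$. Then $y_1$ and $y_2^2-2y_1y_3$ are integrals. By lemma \ref{lem-7} there is a linear component and also a quadratic one. The linear one is $f_3$ or $f_4$, and by \eqref{eq-5} the other of these two has degree at least $4$. So $f_1$ or $f_2$ is quadratic. Hence $l_2$ or $l_1$ equals $2$, and $d$ is even.
\end{proof}

\begin{remark}\label{rem-1}
The last case of the proof corresponds to the exceptional foliation of degree two of Cerveau and Lins Neto \cite{CL}. The excluded Kronecker part $(1,4)$ allows $\delta=5$. Then $\Theta$ can have quadratic coefficients, and our argument does not apply. For this $K$ we have only theorems \ref{th-1}, \ref{th-2} and \ref{th-3}.
\end{remark}

\begin{example}\label{ex-3}
Condition $(*)$ is not necessary for $K=(5)$. Let $W$ have basis $a_0,a_1,a_2,b_0,b_1$. Let $\h$ be spanned by $a_0\partial_{a_1}+a_1\partial_{a_2}+b_0\partial_{b_1}$ and by the diagonal fields with eigenvalues $(u,u+t,u+2t,v,v+t)$. Then $B$ is a $4\times5$ matrix. Up to sign, two of its maximal minors are
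\[
a_0b_1(a_1^2-2a_0a_2)\quad\text{and}\quad b_0(a_1a_2b_0-a_1^2b_1+a_0a_2b_1).
\]
They are coprime, so $K=(5)$. The matrices
\[
(a_0),\qquad(b_0),\qquad
\begin{pmatrix}a_0&a_1\\a_1&2a_2\end{pmatrix},\qquad
\begin{pmatrix}a_0&a_1\\b_0&b_1\end{pmatrix}
\]
are equivariant, and their determinants are irreducible and distinct. Let $M$ be the direct sum of $2$, $3$, $4$ and $5$ copies of them respectively. By lemma \ref{lem-4}, $\g(M)$ has four distinct special tuples, with multiplicities $1,1,2,2$. For every $d\ge3$ their residues add up to $6>k$.
\end{example}

\end{document}
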